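\documentclass[12pt, a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\qq}{{\mathbb{Q}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\kk}{{\mathbb{K}}}

\title{\bf The asymptotic value of Gelfond's constant for integer-valued entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $\theta_s$ be the infimum of the exponential types of the transcendental entire functions $f$ such that $f,f',\ldots,f^{(s-1)}$ take integer values at $0,1,2,\ldots$ P\'olya showed that $\theta_1=\log 2$. The study of $\theta_s$ for $s\geq 2$ goes back to Gelfond (1929), and it has produced upper and lower bounds that grow linearly in $s$ with different slopes. We prove that $\theta_s/s$ tends to Pisot's constant $\alpha=0.843\ldots$ More precisely, $\alpha(s-6\sqrt s)\leq\theta_s\leq\alpha s$. We also prove that, for every $s$, the type $\alpha s$ is the exact threshold between countably and uncountably many such functions. The proofs combine expansions in powers of a polynomial, estimated by means of its lemniscates, with the arithmetic of linear differential equations.
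\end{abstract}

\section{Introduction}\label{sectionintroduction}

Let $\nn=\{0,1,2,\ldots\}$. The \emph{exponential type} of an entire function $f$ is
$$\tau(f)=\limsup_{R\to+\infty}\frac1R\log\max_{|z|=R}|f(z)|.$$
A transcendental entire function that takes many integer values cannot have small type. We are concerned with the following instance of this principle.

\begin{definition}
An entire function $f$ is \emph{$s$-times integer-valued} if $f^{(j)}(n)\in\zz$ for all $n\in\nn$ and $0\leq j<s$. \emph{Gelfond's constant} $\theta_s$ is the infimum of $\tau(f)$ over all transcendental $s$-times integer-valued functions.
\end{definition}

P\'olya \cite{polya} proved that $\theta_1=\log 2$, the extremal function being $2^z$. The first result for arbitrary $s$ appeared in \cite{gelfond}.

\begin{theorem}[Gelfond]
For all $s\geq 1$, we have $\theta_s\geq s\log\left(1+e^{(1-s)/s}\right)$.
\end{theorem}

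This bound is asymptotic to $(0.313\ldots)s$. It was improved by Selberg \cite{selberg}, by Bundschuh and Zudilin \cite{bz} and by Welter \cite{welter}, whose estimates are recorded as the best known in the survey \cite{waldschmidt}. In the opposite direction, the next result was obtained in \cite{bz}.

\begin{theorem}[Bundschuh, Zudilin]\label{bztheorem}
For all $s\geq1$, we have $\theta_s\leq \pi s/3$.
\end{theorem}

To our knowledge, both the existence and the value of the limit of $\theta_s/s$ have remained open. The answer involves a number that is familiar from the case $s=1$. For $0<t<\pi/2$, let $c(t)$ be the logarithmic capacity of
$$K_t=\{e^\zeta:|\zeta|\leq t\}.$$
\emph{Pisot's constant} is the solution $\alpha=0.843\ldots$ of the equation $c(\alpha)=1$. It comes from the following result, for which we refer to \cite{pisot} and to \cite[Section 9.12]{boas}.

\begin{theorem}[Pisot]
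If $f$ is entire, $f(\nn)\subseteq\zz$ and $\tau(f)<\alpha$, then $f$ is a finite sum of terms $p(z)e^{\zeta z}$, where $p$ is a polynomial and $e^\zeta$ is an algebraic integer.
\end{theorem}

Our analytic tool is the one used by Stoppato in \cite{stoppato} for functions of a quaternionic variable. There, power series are replaced by series in the powers of a fixed polynomial, with remainders of lower degree as coefficients. These coefficients are produced by iterated division and are estimated by Cauchy integrals along the lemniscates of the polynomial. In the complex plane, such series go back to Jacobi (see \cite{walsh}). The advantage is that the polynomial can be adapted to the geometry of the problem.

In section \ref{sectionlemniscates}, we adapt it to $K_t$ and we obtain interpolation estimates at simple nodes, with the sharp exponential rate. In section \ref{sectionnodes}, we show that $s$-fold nodes at the integers behave like simple nodes with spacing $1/s$. This leads, in section \ref{sectioncounting}, to our first result.

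\begin{theorem}\label{threshold}
Let $s\geq1$.
\begin{enumerate}
\item For every $\theta>\alpha s$, there are uncountably many $s$-times integer-valued functions of type at most $\theta$.
\item There are only countably many $s$-times integer-valued functions of type less than $\alpha s$. Each of them satisfies a nontrivial equation $\sum_{i=0}^d q_i(z)f(z+i)=0$ with $q_i\in\zz[z]$.
\end{enumerate}
\end{theorem}

The first part improves theorem \ref{bztheorem} for every $s$. In order to bound $\theta_s$ from below, we must then exclude the transcendental solutions of the difference equations in the second part. In section \ref{sectiondifference}, we treat equations with constant coefficients and we study the effect of differentiation on the others. In section \ref{sectionrationality}, we prove a rationality criterion by a $p$-adic argument. These tools are combined in section \ref{sectionlimit} to prove our main result.

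\begin{theorem}\label{main}
For all $s\geq1$,
$$\alpha\,(s-6\sqrt s)\leq\theta_s\leq\alpha s.$$
In particular, $\lim_{s\to+\infty}\theta_s/s=\alpha$.
\end{theorem}

This settles the asymptotic problem. The lower bound is of interest only for large $s$, and we do not determine any individual $\theta_s$ with $s\geq2$.

Two further ideas are borrowed. The counting argument that produces a difference equation follows Perelli and Zannier \cite{perelli}; see also the dynamic box principle of Calegari, Dimitrov and Tang \cite[Appendix B]{cdt}. The idea of applying the theory of $G$-functions to the equation so produced is due to Zannier \cite{zannier}, in his work on sequences that preserve congruences.

\section{Expansions on lemniscates}\label{sectionlemniscates}

We begin with some classical facts, which can be found in \cite[Chapter 5]{ransford}. The capacity of a compact set $K\subset\cc$ equals its transfinite diameter. It also equals the infimum of $\max_K|P|^{1/\deg P}$ over all nonconstant monic polynomials $P$. If $\cc\setminus K$ is connected and $U$ is a neighborhood of $K$, then Hilbert's lemniscate theorem provides a monic $P$ with $|P|>\max_K|P|$ outside $U$. For $0<t<\pi/2$, the set $K_t$ is a closed Jordan domain in the right half-plane, so that these facts apply to it.

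\begin{lemma}\label{capacity}
The function $c(t)/t$ is continuous, nondecreasing and at least $1$. Hence $\alpha$ is well defined, $\alpha\leq1$, and $c(t)\leq t/\alpha$ for $t\leq\alpha$.
\end{lemma}

\begin{proof}
Let $\Delta_n(t)$ be the maximum modulus of
$$\prod_{1\leq i<j\leq n}\frac{e^{\lambda u_i}-e^{\lambda u_j}}{\lambda}$$
for $|u_1|,\ldots,|u_n|\leq1$ and $|\lambda|=t$. Then $\Delta_n(t)^{2/(n(n-1))}\to c(t)/t$. The product is entire in $\lambda$, and at $\lambda=0$ it reduces to $\prod_{i<j}(u_i-u_j)$. By the maximum principle and the three circles theorem, $\log\Delta_n$ is a nonnegative, nondecreasing and convex function of $\log t$. The same is therefore true of $\log(c(t)/t)$.
\end{proof}

For $\theta>0$, let $E_\theta$ be the Banach space of entire functions $h$ with
$$\|h\|_\theta=\sup_{z\in\cc}|h(z)|e^{-\theta|z|}<+\infty.$$
The Borel transform $\hat h(\zeta)=\sum_{n\in\nn}h^{(n)}(0)\zeta^{-n-1}$ of $h\in E_\theta$ is holomorphic for $|\zeta|>\tau(h)$. For every $\theta'>\theta$, it satisfies
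\begin{equation}\label{borel}
h(z)=\frac1{2\pi i}\int_{|\zeta|=\theta'}e^{z\zeta}\hat h(\zeta)\,d\zeta,\qquad
\max_{|\zeta|=\theta'}|\hat h(\zeta)|\leq\frac{\|h\|_\theta}{\theta'-\theta}
\end{equation}
(see \cite[Chapter 5]{boas}).

Given a monic polynomial $P(w)=(w-w_0)\cdots(w-w_{d-1})$, we set
$$P_{nd+j}(w)=P(w)^n(w-w_0)\cdots(w-w_{j-1})$$
for $n\in\nn$ and $0\leq j<d$. For $d=2$ and $w_1=\bar w_0$, these are the polynomials of \cite{stoppato}. The functions $h_m$ in the next proposition will be the coefficients of the expansion $w^u=\sum_m P_m(w)h_m(u)$.

\begin{proposition}\label{simple}
Let $0<t<\pi/2$ and $\gamma>0$.
\begin{enumerate}
\item If $\gamma>c(t)$, there exists $C$ such that $|h(m)|\leq C\gamma^m\|h\|_t$ for all $m\in\nn$ and all $h\in E_t$ vanishing at $0,\ldots,m-1$.
\item If $\gamma<c(t)$, there exist $C$ and $\{h_m\}_{m\in\nn}\subset E_t$ such that $h_m$ vanishes at $0,\ldots,m-1$, $h_m(m)=1$ and $\|h_m\|_t\leq C\gamma^{-m}$.
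\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\gamma>c(t)$. Choose $t'>t$ with $c(t')<\gamma$, and a monic $P$ of degree $d$ with $|P|\leq\gamma^d$ on $K_{t'}$. Then $|P_m|\leq C'\gamma^m$ on $K_{t'}$, with $C'$ independent of $m$. Since $P_m$ is monic of degree $m$ and $h$ vanishes at $0,\ldots,m-1$, the formula in \eqref{borel} gives
$$h(m)=\frac1{2\pi i}\int_{|\zeta|=t'}P_m(e^\zeta)\hat h(\zeta)\,d\zeta.$$
The first statement follows from the estimate in \eqref{borel}.

Suppose $\gamma<c(t)$ and choose $t'<t$ with $c(t')>\gamma$. By the lemniscate theorem, there is a monic $P$ of degree $d$ such that $|P|>\max_{K_{t'}}|P|>\gamma^d$ outside the interior of $K_t$. Thus the zeros of $P$ are interior to $K_t$, and $|P_{m+1}|\geq\gamma^m/C'$ on $\partial K_t$. Using the principal branch of $w^u$, set
$$h_m(u)=\frac1{2\pi i}\int_{\partial K_t}\frac{w^u}{P_{m+1}(w)}\,dw.$$
Since $|w^u|\leq e^{t|u|}$ on $K_t$, we have $\|h_m\|_t\leq C\gamma^{-m}$. For $u=0,\ldots,m$ the integrand is rational, and the contour can be replaced by an arbitrarily large circle. This gives $h_m(u)=0$ for $u<m$ and $h_m(m)=1$.
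\end{proof}

\section{Moving the interpolation nodes}\label{sectionnodes}

Fix $s\geq1$ and $\theta>0$. For $m=sn+j$ with $n\in\nn$ and $0\leq j<s$, let
$$\lambda_m(g)=g^{(j)}(n).$$
Thus $g$ is $s$-times integer-valued exactly when all the $\lambda_m(g)$ are integers. For the same $m$, we consider the polynomials
$$\omega_m(z)=\prod_{i=0}^{m-1}\left(z-\left\lfloor\frac is\right\rfloor\right),\qquad
\tilde\omega_m(z)=\prod_{i=0}^{m-1}\left(z-\frac{i-j}s\right).$$
The conditions $\lambda_0(g)=\ldots=\lambda_{m-1}(g)=0$ mean that $g=\omega_m\phi$ for some entire $\phi$. We write $X\approx Y$ if
$$(m+2)^{-C}Y\leq X\leq(m+2)^CY$$
for a constant $C$ depending only on $s$ and $\theta$.

\begin{lemma}\label{nodes}
For every entire function $\phi$ and every $m=sn+j$ as above,
$$\|\omega_m\phi\|_\theta\approx\|\tilde\omega_m\phi\|_\theta,\qquad
|\lambda_m(\omega_m\phi)|\approx|\tilde\omega_m(n)\phi(n)|.$$
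\end{lemma}

\begin{proof}
Let $a_i=\lfloor i/s\rfloor$ and $b_i=(i-j)/s$, so that $|a_i-b_i|\leq1$. If $|Im(z)|\geq1$, then
$$\left|\log\left|\frac{\omega_m(z)}{\tilde\omega_m(z)}\right|\right|
\leq\sum_{i=0}^{m-1}\left(\frac1{|z-a_i|}+\frac1{|z-b_i|}\right)\leq C\log(m+2),$$
because a half-open real interval of length $1$ contains at most $s$ terms of each sequence.

It remains to deal with the strip $|Im(z)|\leq1$. Since $\omega_m/\tilde\omega_m\to1$ at infinity, the two norms are both finite or both infinite. In the strip, $\rho(z)=\sqrt{z^2+4}$ is holomorphic and $Re(\rho(z))-|z|$ is bounded. For $g\in E_\theta$, the Phragm\'en--Lindel\"of principle applies there to the bounded function $ge^{-\theta\rho}$ and gives
$$\|g\|_\theta\leq C\sup_{|Im(z)|\geq1}|g(z)|e^{-\theta|z|}.$$
This proves the first relation. The second follows from Stirling's formula, since
$$\lambda_m(\omega_m\phi)=j!\,(n!)^s\phi(n),\qquad\tilde\omega_m(n)=m!\,s^{-m}.$$
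\end{proof}

We can now carry proposition \ref{simple} over to multiple nodes.

\begin{theorem}\label{multiple}
Let $0<\theta<\pi s/2$ and $\gamma>0$.
\begin{enumerate}
\item If $\gamma>c(\theta/s)$, there exists $C$ such that $|\lambda_m(g)|\leq C\gamma^m\|g\|_\theta$ for all $m\in\nn$ and all $g\in E_\theta$ with $\lambda_i(g)=0$ for $i<m$.
\item If $\gamma<c(\theta/s)$, there exist $C$ and functions $g_m\in E_\theta$, real on $\rr$, such that $\lambda_i(g_m)=0$ for $i<m$, $\lambda_m(g_m)=1$ and $\|g_m\|_\theta\leq C\gamma^{-m}$ for all $m\in\nn$.
\end{enumerate}
\end{theorem}

\begin{proof}
To $g=\omega_m\phi$ we associate $h(u)=(\tilde\omega_m\phi)((u-j)/s)$. This is a linear bijection from the entire functions annihilated by $\lambda_0,\ldots,\lambda_{m-1}$ onto those vanishing at $0,\ldots,m-1$. By the previous lemma,
$$\|h\|_{\theta/s}\approx\|g\|_\theta,\qquad|h(m)|\approx|\lambda_m(g)|.$$
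Both statements now follow from proposition \ref{simple}. The powers of $m+2$ are absorbed by applying it with a number strictly between $\gamma$ and $c(\theta/s)$. To make $g_m$ real on $\rr$, we replace it by $\frac12\big(g_m(z)+\overline{g_m(\bar z)}\big)$.
\end{proof}

\section{Counting integer-valued functions}\label{sectioncounting}

The two halves of theorem \ref{multiple} govern the two sides of the value $\alpha s$. Above it, integer-valued functions can be built one condition at a time.

\begin{proposition}\label{existence}
If $\theta>\alpha s$, then $E_\theta$ contains uncountably many $s$-times integer-valued functions. Consequently, $\theta_s\leq\alpha s$.
\end{proposition}

\begin{proof}
We may suppose $\theta<\pi s/2$. Choose $\gamma$ with $1<\gamma<c(\theta/s)$ and let $g_m$ be as in theorem \ref{multiple}. For any choice of $x_m\in[0,2)$, the series $f=\sum_{m\in\nn}x_mg_m$ converges in $E_\theta$ and
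$$\lambda_m(f)=x_m+\sum_{i<m}x_i\lambda_m(g_i).$$
Once $x_0,\ldots,x_{m-1}$ are fixed, exactly two values of $x_m$ make this real number an integer. Distinct sequences give distinct functions, which proves the first statement. A polynomial mapping $\nn$ to $\zz$ has rational coefficients, so that all but countably many of our functions are transcendental.
\end{proof}

Below $\alpha s$, we will use Carlson's theorem in the version with multiplicities, a standard consequence of Carleman's formula (see \cite[Chapter 9]{boas}).

\begin{theorem}[Carlson]\label{carlson}
If an entire function $g\not\equiv0$ vanishes to order at least $\mu$ at every point of $\nn$, then $\tau(g)\geq\pi\mu$.
\end{theorem}

Let $M_s(\theta)$ be the additive group of $s$-times integer-valued functions of type less than $\theta$. It is contained in $E_\theta$. It is preserved by multiplication by $z$ and by the shift $Tf(z)=f(z+1)$; in particular, it is a $\zz[T]$-module.

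\begin{theorem}\label{rank}
If $0<\theta<\alpha s$, then $M_s(\theta)$ is countable and its rank over $\zz[T]$ is at most
$$\frac{2\theta}{\log(\alpha s/\theta)}.$$
\end{theorem}

\begin{proof}
Take any $\gamma$ with $\theta/(\alpha s)<\gamma<1$. By lemma \ref{capacity}, $\gamma>c(\theta/s)$. Let $\nu(X)$ be the number of $g\in M_s(\theta)$ with $\|g\|_\theta\leq X$. By theorem \ref{carlson}, such a $g$ is determined by the integers $\lambda_m(g)$. If two such functions share $\lambda_0,\ldots,\lambda_{m-1}$, then theorem \ref{multiple} shows that their values of $\lambda_m$ differ by at most $2CX\gamma^m$. Hence
\begin{equation}\label{count}
\log\nu(X)\leq\sum_{m\in\nn}\log\left(1+\lfloor2CX\gamma^m\rfloor\right)=\frac{(\log X)^2}{2\log(1/\gamma)}+O(\log X)
\end{equation}
as $X\to+\infty$. In particular, $M_s(\theta)$ is countable.

Now let $f_1,\ldots,f_k\in M_s(\theta)$ be independent over $\zz[T]$. The functions
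$$\sum_{l=1}^k\sum_{i=0}^{N-1}x_{li}T^if_l,\qquad x_{li}\in\zz\cap[0,e^{\theta N}],$$
are distinct elements of $M_s(\theta)$, and there are at least $e^{k\theta N^2}$ of them. Since $\|Tf\|_\theta\leq e^\theta\|f\|_\theta$, their norms are $O(e^{2\theta N})$. Comparing with \eqref{count} and letting $N\to+\infty$, we find $k\theta\leq2\theta^2/\log(1/\gamma)$. We conclude by letting $\gamma$ tend to $\theta/(\alpha s)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{threshold}]
The first part is proposition \ref{existence}. The functions in the second part form a countable union of groups $M_s(\theta)$ with $\theta<\alpha s$, hence a countable set. If $f$ is one of them, then $f,zf,z^2f,\ldots$ are dependent over $\zz[T]$. Since $T^i(z^jf)=(z+i)^jT^if$, a nontrivial relation among them is a nontrivial equation of the required form.
\end{proof}

\section{Differentiating solutions of difference equations}\label{sectiondifference}

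We say that an entire function $f$ of finite type is \emph{recurrent} if $A(T)f=0$ for some nonzero $A\in\zz[T]$. For $s=1$, such functions account for the gap between $\log2$ and $\alpha$. For $s\geq2$ they are ruled out by the Hermite--Lindemann theorem, according to which $\zeta$ and $e^\zeta$ are both algebraic only if $\zeta=0$.

\begin{proposition}\label{recurrent}
Let $s\geq2$. A recurrent $s$-times integer-valued function $f$ with $\tau(f)\leq s$ is a polynomial.
\end{proposition}

\begin{proof}
If $A(T)f=0$, then \eqref{borel} shows that the Laurent series of $A(e^\zeta)\hat f(\zeta)$ in $|\zeta|>\tau(f)$ has no negative powers. Hence $\hat f$ is rational and $f$ is a finite sum
$$f(z)=\sum_\zeta p_\zeta(z)e^{\zeta z},$$
where the $p_\zeta$ are nonzero polynomials, $|\zeta|\leq s$ and $e^\zeta$ is algebraic. We will use the following consequence of the invertibility of confluent Vandermonde matrices. If a finite sum $\sum_w q_w(n)w^n$, with distinct nonzero algebraic $w$, is algebraic for all $n\in\nn$, then the polynomials $q_w$ have algebraic coefficients.

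Suppose that a nonzero exponent occurs, and let $w$ be its exponential. Let $d$ be the largest degree of the $p_\zeta$ with $\zeta\neq0$ and $e^\zeta=w$. If $w=1$ and $p_0$ has terms of degree greater than $d$, then their coefficients are algebraic, as we see from the sequence $f(n)$. In this case we subtract these terms from $f$. In all cases, the numbers $f^{(j)}(n)$ with $j<s$ are algebraic, and $\deg p_\zeta\leq d$ whenever $e^\zeta=w$.

Let $\zeta_1,\ldots,\zeta_k$ be the exponents with $e^{\zeta_i}=w$ and $\deg p_{\zeta_i}=d$, and let $c_1,\ldots,c_k$ be the corresponding leading coefficients. The $\zeta_i$ differ by multiples of $2\pi\sqrt{-1}$, whence $k\leq1+\lfloor s/\pi\rfloor$. For $s\geq2$, this implies $2k\leq s$. The coefficient of $n^dw^n$ in $f^{(j)}(n)$ is
$$m_j=\sum_{i=1}^kc_i\zeta_i^j,$$
so that $m_0,\ldots,m_{2k-1}$ are algebraic. If $\prod_i(X-\zeta_i)=X^k+\sum_{l<k}b_lX^l$, then
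$$\sum_{l<k}m_{j+l}\,b_l=-m_{j+k}\qquad(0\leq j<k).$$
The determinant of this system is $\prod_ic_i\prod_{i<l}(\zeta_i-\zeta_l)^2\neq0$. Thus the $b_l$, and with them the $\zeta_i$, are algebraic. At least one $\zeta_i$ is nonzero, contrary to the Hermite--Lindemann theorem.
\end{proof}

We may therefore work modulo recurrent functions. Let $\mathcal E$ be the $\qq[T]$-module of all entire functions of finite type, and let
$$\mathcal V=\qq(T)\otimes_{\qq[T]}\mathcal E.$$
The class of $f$ in $\mathcal V$ vanishes exactly when $f$ is recurrent. The derivative $D=d/dz$ commutes with $T$, so that it acts linearly on $\mathcal V$. Multiplication by $z$ satisfies
\begin{equation}\label{commutation}
z\,A(T)=A(T)\,z-TA'(T),\qquad Dz-zD=1.
\end{equation}
The first identity is a Leibniz rule for the derivation $-T\,d/dT$. Hence $z$ extends uniquely to $\mathcal V$ in such a way that \eqref{commutation} holds for all $A\in\qq(T)$.

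\begin{definition}
For $g\in\mathcal E$, let $V(g)$ be the subspace of $\mathcal V$ spanned by the classes of $g,zg,z^2g,\ldots$ We say that $g$ is \emph{simple of rank $r$} if $V(g)$ has finite dimension $r\geq1$ and has no $z$-stable subspace other than $0$ and itself.
\end{definition}

The space $V(g)$ is $z$-stable. If its dimension is $r$, then the classes of $g,zg,\ldots,z^{r-1}g$ form a basis.

\begin{lemma}\label{derivatives}
If $g$ is simple of rank $r$ and $V=V(g)$, then
$$V_k=V+DV+\ldots+D^kV$$
has dimension $(k+1)r$ for all $k\in\nn$.
\end{lemma}

\begin{proof}
Let $k\geq1$. Since $zD^k=D^kz-kD^{k-1}$, each $V_k$ is $z$-stable, and $D^k$ induces a linear surjection $V\to V_k/V_{k-1}$ commuting with $z$. Its kernel is either $0$ or $V$, and we only have to exclude the second case.

In that case, $V_{k-1}$ is stable under $D$. In a basis of $V_{k-1}$, the operators $D$ and $z$ take the forms $X$ and $-T\,d/dT+Y$, for some matrices $X,Y$ over $\qq(T)$. By \eqref{commutation}, $TX'+XY-YX$ is the identity matrix. Taking traces, we find
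$$(\mathrm{tr}\,X)'=\frac{\dim V_{k-1}}T.$$
This is impossible, because the derivative of a rational function has zero residues.
\end{proof}

\section{A rationality criterion}\label{sectionrationality}

We first state the results that we need from the theory of $G$-functions. For a prime $p$, let $\zz_{(p)}$ be the ring of $p$-integral rationals. The \emph{Gauss norm} $|\cdot|_p$ of a polynomial is the largest $p$-adic absolute value of its coefficients. It extends multiplicatively to rational functions, and it is invariant under $x\mapsto1/x$. The norm of a matrix is the largest norm of its entries.

\begin{theorem}\label{gfunctions}
Let $y$ be a vector of $r+1$ series in $\zz[[x]]$ with positive radii of convergence, linearly independent over $\qq(x)$. Suppose that $y'=Gy$ for a matrix $G$ over $\qq(x)$. Define matrices $G_{[k]}$ over $\qq(x)$ by $y^{(k)}/k!=G_{[k]}y$, and set
$$R_p=\min\left\{1,\ \liminf_{k\to+\infty}|G_{[k]}|_p^{-1/k}\right\}.$$
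\begin{enumerate}
\item \textnormal{(Chudnovsky, Bombieri, Andr\'e)} The series $\sum_p\log(1/R_p)$ converges.
\item \textnormal{(Katz)} At every point, including $\infty$, the system has at most a regular singularity, with rational exponents.
\item \textnormal{(Dwork, Robba)} If $|G|_p\leq1$, then $|G_{[k]}|_p\leq k^rR_p^{-k}$ for all $k\geq1$.
\end{enumerate}
\end{theorem}

For these three statements see, respectively, Chapters VII--VIII, Chapter III and Chapter IV of \cite{dgs}; another account is \cite{lepetit}. The rest of this section is devoted to the proof of the following criterion.

\begin{theorem}\label{criterion}
Let $g$ be an $s$-times integer-valued function which is simple of rank $r$. Suppose that $g$ vanishes to order at least $\mu\geq0$ at every point of $\nn$, and that $\mu+3r+2<s$. Then
$$F(x)=\sum_{n\in\nn}g^{(\mu)}(n)x^n$$
is a rational function.
\end{theorem}

We suppose from now on that $F$ is not rational, and we seek a contradiction. Let $\Theta=x\,d/dx$. All functions $h$ in $\sum_j\qq[T]z^jg$ vanish to order at least $\mu$ on $\nn$. Hence the map $\Phi(h)=\sum_nh^{(\mu)}(n)x^n$ satisfies
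$$\Phi(zh)=\Theta\Phi(h),\qquad\Phi(Th)=x^{-1}\left(\Phi(h)-h^{(\mu)}(0)\right).$$
If we identify $T$ with $1/x$, then $\Phi$ induces a $\qq(x)$-linear map from $V(g)$ to $\qq((x))/\qq(x)$ that turns $z$ into $\Theta$. This map is nonzero and $g$ is simple, so it is injective. It follows that
$$y=(1,F,\Theta F,\ldots,\Theta^{r-1}F)$$
fulfills the hypotheses of theorem \ref{gfunctions}.

Since $\sum_p1/p$ diverges, infinitely many primes satisfy $\log(1/R_p)\leq1/p$. In what follows, $p$ is a sufficiently large prime with this property, and the constants implied in $O(p)$ do not depend on $p$. For any fixed $L$ and for $1\leq k\leq Lp$, the Dwork--Robba estimate gives $|G_{[k]}|_p\leq L^re^Lp^r<p^{r+1}$. Nonzero Gauss norms over $\qq$ are integer powers of $p$, whence
\begin{equation}\label{bound}
|G_{[k]}|_p\leq p^r\qquad\mathrm{for}\ k=O(p).
\end{equation}

Since $V(g)$ has dimension $r$, we can fix $A,A_0,\ldots,A_{r-1}\in\zz[T]$, with $A\neq0$, such that
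\begin{equation}\label{relation}
A(T)z^rg=\sum_{j<r}A_j(T)z^jg
\end{equation}
as entire functions. Let $d=\deg A$ and $a(x)=x^dA(1/x)$, so that $a(0)\neq0$. Let $\Sigma$ consist of the zeros of $a$ and of $\infty$.

The first step uses the integrality of the higher derivatives of $g$ to approximate $F$ by a rational function.

\begin{lemma}\label{approximation}
We have $F=W+p^{2r+2}H$, where $H\in\zz_{(p)}[[x]]$ and where $W\in\qq(x)$ has poles only in $\Sigma$, of order $O(p)$.
\end{lemma}

\begin{proof}
Let us call a sequence of rational numbers \emph{admissible} if its generating series is the sum of an element of $\zz_{(p)}[[x]]$ and of an element of $\qq(x)$ with poles only in $\Sigma$, of order $O(p)$. Sums of admissible sequences are admissible. So is the product of an admissible sequence by an integer-valued polynomial of degree $O(p)$, because $\Theta$ creates no new poles and raises the order of each pole by at most $1$.

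Set $\ell=3r+2$, $k=\ell p$ and $\psi(z)=z^p-z$. For $0\leq i\leq\ell$, the polynomial $\Pi_i=(\psi/p)^i$ is integer-valued and has degree at most $k$. We claim that
$$v_i(n)=p^r(\Pi_ig)^{(\mu+\ell)}(n)$$
is admissible.

By \eqref{commutation} and \eqref{relation}, the module $\sum_{j<r}\zz[T]z^jg$ is stable under the operator $A(T)z$. Since $A^{m+1}z=(Az+mTA')A^m$, it contains $A(T)^mz^mg$ for all $m\in\nn$. Therefore
\begin{equation}\label{reduction}
A(T)^k(\Pi_ig)=\sum_{j<r}B_j(T)z^jg
\end{equation}
for some $B_j\in\qq[T]$. Applying $\Phi$, we see that $B_j/A^k$ is the coordinate of $\Pi_i(\Theta)F$ along $\Theta^jF$ in the basis $y$. Now $\Pi_i(\Theta)$ is an integer combination of the operators
$$\binom\Theta l=\frac{x^l}{l!}\frac{d^l}{dx^l},\qquad l\leq k.$$
By \eqref{bound}, $|B_j/A^k|_p\leq p^r$, whence $p^rB_j\in\zz_{(p)}[T]$. The functions $z^jg$ are $s$-times integer-valued and $\mu+\ell<s$. Thus \eqref{reduction} shows that the sequence $A(T)^kv_i$ takes values in $\zz_{(p)}$. In other words, the coefficients of $a(x)^k\sum_nv_i(n)x^n$ are $p$-integral from degree $dk$ onwards. For large $p$, the polynomial $a$ is invertible in $\zz_{(p)}[[x]]$, and the claim follows.

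We now differentiate $(\psi(z)-\psi(n))^\ell g(z)$ exactly $\mu+\ell$ times at $z=n$. After multiplication by $p^{r-\ell}$, the result reads
$$p^{r-\ell}\,\frac{(\mu+\ell)!}{\mu!}\,\psi'(n)^\ell g^{(\mu)}(n)
=\sum_{i=0}^\ell\binom\ell i\left(-\frac{\psi(n)}p\right)^{\ell-i}v_i(n).$$
The right-hand side is admissible. The polynomial $\chi(z)=-\sum_{i=0}^{\ell-1}(pz^{p-1})^i$ has degree $O(p)$ and satisfies $\chi\psi'\equiv1$ modulo $p^\ell$. Moreover, $(\mu+\ell)!/\mu!$ is prime to $p$. Multiplying by $\chi(n)^\ell$, we conclude that $p^{r-\ell}g^{(\mu)}(n)$ is admissible. This is the statement, since $\ell-r=2r+2$.
\end{proof}

The second step shows that the poles of $W$ have bounded order modulo $p$. Let $\Sigma'$ consist of $0$, the zeros of $a$ and the finite poles of $G$. Let $\kk$ be a number field containing $\Sigma'$, and extend $|\cdot|_p$ to $\kk$. For large $p$, any two distinct points of $\Sigma'$ are at $p$-adic distance $1$. We use the local coordinates $t_\xi=x-\xi$ for $\xi\in\Sigma'$, and $t_\infty=1/x$.

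\begin{remark}\label{laurent}
Let $U\in\kk(x)$ have all its finite poles in $\Sigma'$ and let $\xi\in\Sigma'\cup\{\infty\}$. Then $|U|_p$ is the largest absolute value of the Laurent coefficients of $U$ at $\xi$. Indeed, the Gauss norms with respect to $x$ and to $t_\xi$ coincide. Moreover, $U$ is a Laurent polynomial in $t_\xi$ divided by factors $1-\beta t_\xi$ with $|\beta|_p\leq1$, and these factors are units among the power series with $p$-integral coefficients.
\end{remark}

\begin{lemma}\label{poles}
Let $\xi\in\Sigma$, and let $\sum_{k\geq1}w_{\xi,k}t_\xi^{-k}$ be the principal part of $W$ at $\xi$. There exists $k_0\in\nn$, independent of $p$, such that $|w_{\xi,k}|_p\leq1/p$ for all $k>k_0$.
\end{lemma}

\begin{proof}
Write $t=t_\xi$ and $\delta=t\,d/dt$. In the $\kk(x)$-span of $y$, let $\Lambda_0$ be the lattice generated by $y$ over the local ring of $\kk(x)$ at $\xi$. By part 2 of theorem \ref{gfunctions}, there is a $\delta$-stable lattice $\Lambda$ such that the eigenvalues $e_0,\ldots,e_r$ of $\delta$ on $\Lambda/t\Lambda$ are rational. After multiplying $\Lambda$ by a power of $t$, we may suppose that $t^\kappa\Lambda\subseteq\Lambda_0\subseteq\Lambda$ for some $\kappa\in\nn$. None of these choices depends on $p$. By the Cayley--Hamilton theorem, $\prod_i(\delta-e_i-m)$ maps $t^m\Lambda$ into $t^{m+1}\Lambda$.

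Let $N=O(p)$ bound the order of the poles of $W$, and set
$$M=N+r+\kappa,\qquad\Pi(X)=\prod_{i=0}^r\binom{X-e_i}M.$$
Then $\Pi(\delta)F\in t^M\Lambda\subseteq t^{N+r}\Lambda_0$. This means that
\begin{equation}\label{local}
\Pi(\delta)F=u+\sum_{j<r}u_j\Theta^jF,
\end{equation}
where $u,u_j\in\kk(x)$ vanish to order at least $N+r$ at $\xi$.

For large $p$ the $e_i$ are $p$-integral, so that $\Pi$ maps $\zz$ into $\zz_{(p)}$. If $\xi$ is finite, it follows that $\Pi(\delta)$ is a $\zz_{(p)}$-combination of the operators
$$\binom\delta l=\frac{(x-\xi)^l}{l!}\frac{d^l}{dx^l},\qquad l\leq(r+1)M.$$
If $\xi=\infty$, then $\delta=-\Theta$ and the same holds with the operators $\binom\Theta l$. In both cases, $\Pi(\delta)$ preserves the $p$-integrality of power series in $x$. Furthermore, $u$ and the $u_j$ have their finite poles in $\Sigma'$ and, by \eqref{bound}, have Gauss norm at most $p^r$.

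Substituting $F=W+p^{2r+2}H$ in \eqref{local}, we obtain
$$U:=\Pi(\delta)W-u-\sum_{j<r}u_j\Theta^jW=-p^{2r+2}\Big(\Pi(\delta)H-\sum_{j<r}u_j\Theta^jH\Big).$$
The function $U$ is rational, with finite poles in $\Sigma'$. By the last expression and by remark \ref{laurent} at the point $0$, we have $|U|_p\leq p^{-r-2}$. The functions $u$ and $u_j\Theta^jW$ are regular at $\xi$, so that $U$ and $\Pi(\delta)W$ have the same principal part there. Remark \ref{laurent} at the point $\xi$ now gives
\begin{equation}\label{coefficients}
|\Pi(-k)\,w_{\xi,k}|_p\leq p^{-r-2}\qquad(1\leq k\leq N).
\end{equation}

Finally, let $\max_i|e_i|<k\leq N$. Up to sign, $M!\binom{-k-e_i}M$ is the product of the $M$ numbers $k+e_i+m$ with $0\leq m<M$. They are nonzero, with numerators $O(p)$. Thus none of them is divisible by $p^2$, and at most $\lceil M/p\rceil$ of them are divisible by $p$. On the other hand, $p^{\lfloor M/p\rfloor}$ divides $M!$. Hence each of the $r+1$ factors of $\Pi(-k)$ has absolute value at least $1/p$, and \eqref{coefficients} implies $|w_{\xi,k}|_p\leq1/p$.
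\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}]
Choose $k_0$ so that the previous lemma holds at all points of $\Sigma$. In the partial fraction decomposition of $W$, each term $w_{\xi,k}t_\xi^{-k}$ with $k>k_0$ has Taylor coefficients at $0$ of absolute value at most $1/p$. The sum of the other terms, multiplied by $a^{k_0}$, is a polynomial of degree at most $(d+1)k_0$. By lemma \ref{approximation}, the coefficients of $a^{k_0}F$ of degree greater than $(d+1)k_0$ are therefore divisible by $p$. They are integers that do not depend on $p$, and infinitely many primes are available, so they vanish. Thus $F$ is rational, which is the required contradiction.
\end{proof}

\section{Computing the limit}\label{sectionlimit}

Theorem \ref{rank} bounds the rank of a module which, by lemma \ref{derivatives}, grows with each differentiation. By giving up about $3\sqrt s$ of the $s$ integrality conditions, we make the rank of a simple function small enough for theorem \ref{criterion} to apply.

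\begin{proof}[Proof of theorem \ref{main}]
The upper bound is proposition \ref{existence}. For the lower bound, we may suppose $s>36$. Let $0<\theta<\alpha(s-6\sqrt s)$ and $f\in M_s(\theta)$. We have to prove that $f$ is a polynomial. Since $\alpha\leq1$, proposition \ref{recurrent} reduces us to proving that $f$ is recurrent.

Suppose it is not. Then $V(f)\neq0$, and $V(f)$ has finite dimension by theorem \ref{rank}. Choose a minimal nonzero $z$-stable subspace $V$ of $V(f)$. Clearing the denominators of a nonzero vector of $V$, we find
$$g\in\sum_j\zz[T]z^jf\subseteq M_s(\theta)$$
such that $V=V(g)$. Thus $g$ is simple; let $r$ be its rank.

Set $k=\lfloor3\sqrt s\rfloor$. The functions $D^i(z^jg)$ with $i\leq k$ belong to $M_{s-k}(\theta)$, and
$$\log\frac{\alpha(s-k)}\theta\geq\log\frac{s-3\sqrt s}{s-6\sqrt s}\geq\frac{3\sqrt s}{s-3\sqrt s}>\frac3{\sqrt s}.$$
Lemma \ref{derivatives} and theorem \ref{rank}, applied with $s-k$ in place of $s$, give
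$$3\sqrt s\;r<(k+1)r\leq\frac{2\theta\sqrt s}3,$$
that is, $r<2\theta/9$.

For nonzero $B\in\zz[T]$, the function $B(T)g$ is a nonzero element of $M_s(\theta)$ with $V(B(T)g)=V$. Let $\mu$ be the largest integer such that one of these functions vanishes to order at least $\mu$ at every point of $\nn$. By theorem \ref{carlson}, $\mu$ exists and $\mu\leq\theta/\pi$. We replace $g$ by a function realizing this maximum. Since
$$\mu+3r+2<\frac\theta\pi+\frac{2\theta}3+2<\theta+2<s,$$
theorem \ref{criterion} shows that $\sum_ng^{(\mu)}(n)x^n$ is rational. Hence some nonzero $B\in\zz[T]$ annihilates the sequence $\{g^{(\mu)}(n)\}_{n\in\nn}$. Then $B(T)g$ vanishes to order at least $\mu+1$ at every point of $\nn$, contrary to the choice of $\mu$.
\end{proof}

We close by locating what is still missing for a fixed value of $s$.

\begin{remark}
It is natural to expect that $\theta_s=\alpha s$ for all $s\geq2$, but we have not proved it. By theorem \ref{threshold} and proposition \ref{recurrent}, a transcendental $s$-times integer-valued function of type less than $\alpha s$ would satisfy a linear difference equation with coefficients in $\zz[z]$, and none with coefficients in $\zz$. Theorem \ref{main} confines its type to the interval $[\alpha(s-6\sqrt s),\alpha s)$.
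\end{remark}

\begin{thebibliography}{99}

\bibitem{boas} R.~P. Boas. \emph{Entire functions}. Academic Press, New York, 1954.

\bibitem{bz} P.~Bundschuh and W.~Zudilin. On theorems of Gelfond and Selberg concerning integral-valued entire functions. \emph{J. Approx. Theory}, 130:164--178, 2004.

\bibitem{cdt} F.~Calegari, V.~Dimitrov, and Y.~Tang. The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$. arXiv:2408.15403, 2024.

\bibitem{dgs} B.~Dwork, G.~Gerotto, and F.~J. Sullivan. \emph{An introduction to $G$-functions}. Annals of Mathematics Studies 133. Princeton University Press, 1994.

\bibitem{gelfond} A.~O. Gelfond. Sur un th\'eor\`eme de M. G. P\'olya. \emph{Atti Accad. Naz. Lincei Rend.}, 10:569--574, 1929.

\bibitem{lepetit} G.~Lepetit. Le th\'eor\`eme d'Andr\'e-Chudnovsky-Katz. arXiv:2109.10239, 2021.

\bibitem{perelli} A.~Perelli and U.~Zannier. On recurrent mod $p$ sequences. \emph{J. Reine Angew. Math.}, 348:135--146, 1984.

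\bibitem{pisot} C.~Pisot. Sur les fonctions arithm\'etiques analytiques \`a croissance exponentielle. \emph{C. R. Acad. Sci. Paris}, 222:988--990, 1946.

\bibitem{polya} G.~P\'olya. \"Uber ganzwertige ganze Funktionen. \emph{Rend. Circ. Mat. Palermo}, 40:1--16, 1915.

\bibitem{ransford} T.~Ransford. \emph{Potential theory in the complex plane}. Cambridge University Press, 1995.

\bibitem{selberg} A.~Selberg. \"Uber einen Satz von A. Gelfond. \emph{Arch. Math. Naturvid.}, 44:159--170, 1941.

\bibitem{stoppato} C.~Stoppato. A new series expansion for slice regular functions. \emph{Adv. Math.}, 231:1401--1416, 2012.

\bibitem{waldschmidt} M.~Waldschmidt. Integer-valued functions, Hurwitz functions and related topics: a survey. arXiv:2002.01223, 2020.

\bibitem{walsh} J.~L. Walsh. \emph{Interpolation and approximation by rational functions in the complex domain}. Amer. Math. Soc. Colloq. Publ. 20, 1935.

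\bibitem{welter} M.~Welter. Sur un th\'eor\`eme de Gel'fond-Selberg et une conjecture de Bundschuh-Shiokawa. \emph{Acta Arith.}, 116:363--385, 2005.

\bibitem{zannier} U.~Zannier. On periodic mod $p$ sequences and $G$-functions (on a conjecture of Ruzsa). \emph{Manuscripta Math.}, 90:391--402, 1996.

\end{thebibliography}

\end{document}
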